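\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\mc}{\mathcal C}
\newcommand{\ml}{\mathcal L}
\newcommand{\mt}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short proof for the pressureless Euler--Navier--Stokes system]{A short proof of global well-posedness and optimal decay for the pressureless Euler--Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the global well-posedness theorem of Choi, Jung, and Kim for the pressureless Euler--Navier--Stokes system in $\R^d$, for every $d\ge2$ and their whole range of Sobolev exponents. We subtract from the Euler velocity a time average of the low frequencies of the Navier--Stokes velocity. One energy estimate for the remainder then closes an iteration on the whole half-line, with no local theory and no continuation argument. The optimal decay rates follow by carrying two more bounds through the same iteration. One endpoint decay assertion in the original statement turns out to be false; we give a counterexample and prove a corrected version.
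\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the pressureless Euler--Navier--Stokes system
\begin{equation}\label{ens}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad x\in\R^d,\ t>0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)=-\rho(u-v),\\
&\pa_tv+\nabla\cdot(v\otimes v)+\nabla p-\Delta v=\rho(u-v),\\
&\nabla\cdot v=0,
\end{aligned}
\end{equation}
with initial data
\begin{equation}\label{ini}
(\rho,u,v)|_{t=0}=(\rho_0,u_0,v_0),\qquad \nabla\cdot v_0=0.
\end{equation}
It models particles of density $\rho$ and velocity $u$ that exchange momentum, by drag, with a viscous incompressible fluid of velocity $v$. Formally, it is the mono-kinetic case of the Vlasov--Navier--Stokes system.

Choi and Jung \cite{CJ} constructed small global solutions of high regularity for $d\ge3$. Choi, Jung, and Kim \cite{CJK} then treated all $d\ge2$ with data in $H^s\times H^m\times H^s$, where $m>d/2+1$ and $m-2<s\le m-1$, and obtained the decay rates of the heat equation. In this range the density may be unbounded. Their existence proof combines eight coupled lemmas, some split into cases according to $d$ and $s$, with a local existence theorem and a continuation argument. Their decay proof takes six more lemmas and a second continuation argument.

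Other approaches have been developed in other settings. Huang, Tang, and Zou \cite{HTZ} proved matching upper and lower decay bounds, and Zhai, Chen, Li, and Zhao \cite{ZCLZ} worked in Besov spaces. The simplest arguments we know are those of Lemari\'e \cite{L} and Danchin \cite{D}. Lemari\'e reaches critical regularity by building a Lyapunov functional from Littlewood--Paley estimates for $u$, $v$, and $u-v$. Danchin allows large densities in $\R^3$, using three levels of energy estimates together with time decay. Both assume that the density is bounded, so neither result contains the theorem of \cite{CJK}. Conversely, we do not treat critical velocities or large densities.

Our purpose is to prove the theorem of \cite{CJK} in full by a simpler argument. The difficulty is that $\rho$ does not decay, so all the time integrability of the drag must come from $u-v$. The equation for $u$ is damped, but its source $v$ decays too slowly. The equation for $u-v$ has a source that decays faster, but it contains $\Delta v$ and loses derivatives. We use an unknown that has neither defect. Split $v=v^\ell+v^h$ into low and high frequencies, and set
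\begin{equation}\label{Vz}
V(t):=\int_0^te^{-(t-\tau)}v^\ell(\tau)\,d\tau,\qquad z:=u-V.
\end{equation}
Then
\[
\pa_tz+u\cdot\nabla z+z=v^h-u\cdot\nabla V.
\]
The right-hand side is integrable in time with values in the inhomogeneous space $H^m$, and $V$ is explicit. Thus one $H^m$ estimate for $z$ replaces the separate estimates for $u$ in $L^2$, $\nabla u$ in $L^\infty$, $\nabla^2u$ in $H^{m-2}$, and $u-v$ in $L^2$. We also measure the whole Navier--Stokes force in the single space $L^1(0,\infty;\dot H^{-1/2}\cap\dot H^s)$, where it obeys a quadratic bound in every dimension. These two choices close the natural iteration globally in time. They also give the decay rates, because both $z$ and the force are $O(t^{-d/2-1})$.

Several ingredients are borrowed. The time integrability of $u-v$ and $\nabla^2v$, and the splitting of Duhamel integrals at time $t/2$ and frequency $1$, are central in \cite{CJK}. The unknown $z$ is a variant of the damped mode $u-v$ used in \cite{CJK,L}; a different effective velocity appears in \cite{LSZ} for the compressible model. Negative Sobolev norms are a familiar substitute for integrability \cite{GW}, and the index $-1/2$ occurs in \cite{D}. We iterate globally as in \cite{FK}, with bounds in a strong norm and contraction in a weak one as in \cite{M}. Differences of densities are measured in $H^{-1}$, as in \cite{Hoff}; a fractional negative norm plays this role in \cite{CJK}. The pointwise Fourier bound \eqref{point} is of the kind used in \cite{S,W}.

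\subsection{Notation}
We write $\la\xi\ra=(1+|\xi|^2)^{1/2}$ and, for real $k$, $\|\nabla^kf\|_{L^2}=\|f\|_{\dot H^k}=\||\xi|^k\hat f\|_{L^2}$. The functions $f^\ell$ and $f^h$ are obtained by restricting $\hat f$ to $\{|\xi|\le1\}$ and $\{|\xi|>1\}$. The Leray projection is $\mathbb P$, and $L^pB$ stands for $L^p(0,\infty;B)$. The constant implied by $\ls$ depends only on $d$ and the exponents involved.

\subsection{Main result}
Solutions are understood in the sense of distributions, with the regularity stated below.

\begin{theorem}[Global well-posedness]\label{thm1}
Let $d\ge2$, $m>\frac d2+1$, and $m-2<s\le m-1$. There is $\e_0=\e_0(d,m,s)>0$ with the following property. If $0<\rho_0\in L^1\cap H^s$, $u_0\in H^m$, $v_0\in L^1\cap H^s$, and
\[
\e:=\|\rho_0\|_{H^s}+\|u_0\|_{H^m}+\|v_0\|_{H^s}+\|v_0\|_{L^1}<\e_0,
\]
then \eqref{ens}--\eqref{ini} has exactly one solution
\begin{equation}\label{class}
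(\rho,u,v)\in\mc([0,\infty);H^s\times H^m\times H^s).
\end{equation}
It satisfies
\begin{equation}\label{int}
\|(\nabla^2u,\nabla^2v)\|_{L^1H^{m-2}}+\|(\nabla u,\nabla v)\|_{L^1L^\infty}+\|\nabla v\|_{L^2H^s}\ls\e.
\end{equation}
\end{theorem}

For the decay rates, put $\gamma:=\frac d2+1$ and $\gamma_k:=\min\{\frac d4+\frac k2,\gamma\}$.

\begin{theorem}[Temporal decay]\label{thm2}
If $\e_0$ is small enough, this solution satisfies, for all $t>0$ and $k\in[0,m]$,
\begin{equation}\label{decay}
\|\nabla^k(u,v)(t)\|_{L^2}\ls\e t^{-\gamma_k},\qquad
\|\nabla^k(u-v)(t)\|_{L^2}\ls\e t^{-\gamma_{k+2}},\qquad
\|(u-v)(t)\|_{L^\infty}\ls\e t^{-\gamma}.
\end{equation}
If $s>\frac d2$, and in particular if $m\ge\frac d2+2$, then also
\begin{equation}\label{decay2}
\|\nabla^2v(t)\|_{L^\infty}\ls\e t^{-\gamma},\qquad
\|\nabla^2u(t)\|_{L^\infty}\ls(\e+\|\nabla^2u_0\|_{L^\infty})\,t^{-\gamma}.
\end{equation}
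Here $\|\nabla^2u_0\|_{L^\infty}\ls\e$ whenever $m>\frac d2+2$.
\end{theorem}

\begin{remark}\label{rmk}
We compare these statements with those of \cite{CJK}, referring to its arXiv version.
\begin{enumerate}
\item[(i)] Theorem \ref{thm1} is \cite[Theorem 1.1]{CJK}, where solutions in the class \eqref{class} are called classical. We prove uniqueness in that whole class, without assuming \eqref{int}.
\item[(ii)] Theorem \ref{thm2} contains every assertion of \cite[Theorem 1.2]{CJK} but one. For $m=\frac d2+2$, the bound $\|\Delta u(t)\|_{L^\infty}\le Ct^{-\gamma}$ is asserted there assuming only $\Delta u_0\in L^\infty$. Appendix \ref{app} shows that this is false, which is why \eqref{decay2} involves the full Hessian of $u_0$.
\item[(iii)] The bounds for $u-v$ extend those of \cite{CJK}, which require $k\le m-2$ in $L^2$ and $m\ge\frac d2+2$ in $L^\infty$.
\end{enumerate}
\end{remark}

\subsection{Organization of paper}
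Section \ref{sec2} collects standard product, heat, and transport estimates, with proofs. Theorem \ref{thm1} is proved in Section \ref{sec3} and Theorem \ref{thm2} in Section \ref{sec4}. The appendix contains the counterexample.

\section{Preliminaries}\label{sec2}

The assumptions on the exponents give
\[
s>0,\qquad m>2,\qquad \tfrac d2<s+1\le m<s+2.
\]
We use three norms: one for forces, one for time integrability of velocities, and one for multipliers. They are
\[
\|f\|_X:=\|f\|_{\dot H^{-1/2}}+\|f\|_{\dot H^s},\qquad
\|f\|_Z:=\|f\|_{\dot H^{7/4}}+\|f\|_{\dot H^m},\qquad
\|f\|_{M^r}:=\|\widehat{f^\ell}\|_{L^1}+\|f^h\|_{H^r},
\]
where $r>d/2$. Note that $\|f\|_{L^\infty}\ls\|f\|_{M^r}\ls\|f\|_{H^r}$. Since $|\xi|^{-1/2}$ and $|\xi|^{-3/4}$ are locally square integrable for $d\ge2$, H\"older's inequality in $\xi$ gives
\begin{gather}
\|f\|_{H^s}\ls\|f\|_X\ls\|f\|_{L^1}+\|f\|_{H^s},\qquad \|\hat f\|_{L^1}\ls\|\nabla f\|_X,\label{embX}\\
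\|\nabla f\|_{M^{m-1}}+\|\nabla^2f\|_{H^{m-2}}+\|f^h\|_{H^m}\ls\|f\|_Z\ls\|f\|_{H^m}.\label{embZ}
\end{gather}
The three lemmas below are variants of textbook facts; see \cite[Chapters 2 and 3]{BCD}.

\subsection{Useful inequalities}

\begin{lemma}\label{prod}
The following product estimates hold.
\begin{enumerate}
\item[(i)] If $a+b$, $b+c$, $c+a\ge0$ and $a+b+c>\frac d2$, then $\|fg\|_{H^{-c}}\ls\|f\|_{H^a}\|g\|_{H^b}$.
\item[(ii)] If $r>\frac d2$ and $|\sigma|\le r$, then $\|fg\|_{H^\sigma}\ls\|f\|_{M^r}\|g\|_{H^\sigma}$.
\item[(iii)] $\|\nabla(fg)\|_X\ls\|\nabla f\|_X\|\nabla g\|_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By duality, we must bound the integral of $\la\xi_1\ra^{-a}\la\xi_2\ra^{-b}\la\xi_3\ra^{-c}\prod_i|\phi_i(\xi_i)|$ over $\xi_1+\xi_2+\xi_3=0$ by $C\prod_i\|\phi_i\|_{L^2}$. By symmetry, suppose that $\xi_3$ is the smallest frequency. Then $\la\xi_1\ra$ and $\la\xi_2\ra$ are comparable, so the weight is at most $C\la\xi_3\ra^{-(a+b+c)}$, which is square integrable. Apply the Cauchy--Schwarz inequality in $\xi_1$ and then in $\xi_3$.

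(ii) For $f^hg$, use (i) with $(a,b,c)=(r,\sigma,-\sigma)$. For $f^\ell g$, use Young's inequality, noting that $\la\xi\ra$ and $\la\eta\ra$ are comparable when $|\xi-\eta|\le1$.

(iii) For $k\ge0$, the inequality $|\xi|^k\ls|\xi-\eta|^k+|\eta|^k$ gives
$\|fg\|_{\dot H^k}\ls\|f\|_{\dot H^k}\|\hat g\|_{L^1}+\|\hat f\|_{L^1}\|g\|_{\dot H^k}$.
Take $k=\frac12$ and $k=s+1$, and use \eqref{embX}.
\end{proof}

\subsection{Linear estimates \& reformulation}

\begin{lemma}\label{heat}
If $v_0\in X$ and $F\in L^1X$, the solution of $\pa_tv-\Delta v=F$, $v(0)=v_0$, lies in $\mc([0,\infty);X)$, and
\[
\|v\|_{L^\infty X}+\|\nabla v\|_{L^2X}+\|v\|_{L^1Z}\ls\|v_0\|_X+\|F\|_{L^1X}.
\]
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, we may take $F=0$. Continuity and the first two bounds follow from Plancherel's theorem. Taking suprema of the symbols, we find for $\beta\ge0$
\begin{equation}\label{kernel}
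\|e^{t\Delta}f^\ell\|_Z\ls(1+t)^{-9/8}\|f\|_{\dot H^{-1/2}},\qquad
\|e^{t\Delta}f^h\|_{H^{s+2\beta}}\ls t^{-\beta}e^{-t/2}\|f\|_{H^s}.
\end{equation}
With $\beta=\frac{m-s}2<1$, both are integrable in time, which gives the third bound.
\end{proof}

\begin{lemma}\label{trans}
Let $a\in L^\infty(0,T;H^m)$ be a vector field. Let either $\ml f=a\cdot\nabla f$ and $-1\le\sigma\le m$, or $\ml f=\nabla\cdot(af)$ and $-1\le\sigma\le m-1$. Then
\begin{equation}\label{comm}
|(\ml f,f)_{H^\sigma}|\ls\|\nabla a\|_{M^{m-1}}\|f\|_{H^\sigma}^2\qquad\text{for } f\in H^{\sigma+1}.
\end{equation}
If also $\sigma\ge0$, $f_0\in H^\sigma$, and $g\in L^1(0,T;H^\sigma)$, then $\pa_tf+\ml f=g$, $f(0)=f_0$, has exactly one solution in $L^\infty(0,T;L^2)$. It belongs to $\mc([0,T];H^\sigma)$, and for every interval $I\subset[0,T]$ with endpoints $t_0$ and $t$,
\begin{equation}\label{transest}
\|f(t)\|_{H^\sigma}\le\exp\Big(C\int_I\|\nabla a\|_{M^{m-1}}\,d\tau\Big)\Big(\|f(t_0)\|_{H^\sigma}+\int_I\|g\|_{H^\sigma}\,d\tau\Big).
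\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{prod}(ii) handles $f\,\nabla\cdot a$, so it suffices to prove \eqref{comm} for $\ml=a\cdot\nabla$. Let $\Lambda$ have symbol $\la\xi\ra$. Integration by parts bounds $(a\cdot\nabla\Lambda^\sigma f,\Lambda^\sigma f)_{L^2}$, and only the commutator $[\Lambda^\sigma,a]\cdot\nabla f$ remains. For $x,y>0$,
\[
|x^\sigma-y^\sigma|\ls|x-y|\,\frac{x^\sigma+y^\sigma}{x+y}.
\]
This follows from the mean value theorem if $\frac12\le\frac xy\le2$, and from $3|x-y|\ge x+y$ otherwise. Hence, for either $\theta\in\{0,1\}$,
\[
|\la\xi\ra^\sigma-\la\eta\ra^\sigma|\,|\eta|\ls|\xi-\eta|\big(\la\xi\ra^{\sigma-\theta}\la\eta\ra^\theta+\la\eta\ra^\sigma\big).
\]
Choose $\theta=0$ if $\sigma\le0$ and $\theta=1$ otherwise, so that $|\sigma-\theta|\le m-1$. With $\hat b=|\xi||\hat a|$ and $\hat\phi=|\hat f|$, Lemma \ref{prod}(ii) gives
\[
\|[\Lambda^\sigma,a]\cdot\nabla f\|_{L^2}\ls\|b\,\Lambda^\theta\phi\|_{H^{\sigma-\theta}}+\|b\,\Lambda^\sigma\phi\|_{L^2}\ls\|\nabla a\|_{M^{m-1}}\|f\|_{H^\sigma}.
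\]
This proves \eqref{comm}. Its case $\sigma=-1$ and Gr\"onwall's lemma give uniqueness in $L^\infty(0,T;L^2)$.

For existence, approximate $a$, $f_0$, and $g$ in $L^1(0,T;H^m)$, $H^\sigma$, and $L^1(0,T;H^\sigma)$ by smooth compactly supported functions, and solve by characteristics. By \eqref{comm}, the approximations obey \eqref{transest}. A weak limit is a solution that is weakly continuous in $H^\sigma$ and obeys \eqref{transest} with $t_0=0$. By uniqueness, we may restart this construction at any $t_0$, in either direction of time. This gives \eqref{transest} in general. Thus $\limsup_{t\to t_0}\|f(t)\|_{H^\sigma}\le\|f(t_0)\|_{H^\sigma}$, and weak continuity implies strong continuity.
\end{proof}

Finally, we remove $\rho$ from the momentum equation. In the class \eqref{class}, $u$ and $\nabla u$ are continuous and bounded on finite time intervals. So $u$ has a flow $\Phi$ of $\mc^1$ diffeomorphisms, with Jacobian $J>0$. A change of variables in the weak formulation shows that $\pa_tf+\nabla\cdot(fu)=g$ is equivalent to $\pa_t(J\,f\circ\Phi)=J\,g\circ\Phi$. The first two equations of \eqref{ens} therefore say that
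\[
J\,\rho\circ\Phi=\rho_0,\qquad \rho_0\,\pa_t(u\circ\Phi)=\rho_0\,(v-u)\circ\Phi.
\]
In particular, positivity and mass are preserved. Since $\rho_0>0$, the system \eqref{ens} for $U=(\rho,u,v)$ is equivalent in this class to
\begin{equation}\label{ens2}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad \pa_tu+u\cdot\nabla u+u=v,\qquad \pa_tv-\Delta v=F(U),
\end{equation}
where
\[
F(U):=\mathbb P\big(\rho(u-v)-\nabla\cdot(v\otimes v)\big).
\]

\section{A priori estimates}\label{sec3}

For $U=(\rho,u,v)$, define
\[
\|U\|:=\|\rho\|_{L^\infty H^s}+\|u\|_{L^\infty H^m}+\|v\|_{L^\infty X}+\|\nabla v\|_{L^2X}+\|(u,v)\|_{L^1Z}+\|u-v\|_{L^1H^m}.
\]
By \eqref{embX} and \eqref{embZ}, this norm controls the left-hand side of \eqref{int}. Given $\bar U=(\bar\rho,\bar u,\bar v)$, let $U=\mt\bar U$ solve the linear system
\begin{equation}\label{lin}
\pa_t\rho+\nabla\cdot(\rho\bar u)=0,\qquad \pa_tu+\bar u\cdot\nabla u+u=v,\qquad \pa_tv-\Delta v=\bar F:=F(\bar U),
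\end{equation}
with data \eqref{ini}. Note that $\nabla\cdot v=0$. The proof has three steps.
\begin{itemize}
\item {\bf (Step I)} The map $\mt$ preserves a small ball for $\|\cdot\|$.
\item {\bf (Step II)} Differences satisfy an energy estimate in $H^{-1}\times H^1\times L^2$.
\item {\bf (Step III)} That estimate gives both convergence of the iterates and uniqueness.
\end{itemize}

\subsection{Estimate of $\|U\|$}

\begin{proposition}\label{main}
If $\|\bar U\|\le1$, then $U=\mt\bar U$ is well defined, belongs to the class \eqref{class}, and satisfies
\[
\|U\|\le C_*(\e+\|\bar U\|^2),\qquad C_*=C_*(d,m,s).
\]
\end{proposition}

\begin{proof}
Put $K=\e+\|\bar U\|^2$. By \eqref{embZ}, $\int_0^\infty\|\nabla\bar u\|_{M^{m-1}}\,dt\ls1$. So the exponential in \eqref{transest} with $a=\bar u$ is uniformly bounded, and Lemma \ref{trans} gives $\rho$ with $\|\rho\|_{L^\infty H^s}\ls\e$.

Next, \eqref{embX}, the inequality $\|fg\|_{L^1}\le\|f\|_{L^2}\|g\|_{L^2}$, and Lemma \ref{prod}(ii) and (iii) give
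\[
\|\bar F\|_X\ls\|\bar\rho\|_{H^s}\|\bar u-\bar v\|_{H^m}+\|\nabla\bar v\|_X^2.
\]
Thus $\|\bar F\|_{L^1X}\ls\|\bar U\|^2$, and Lemma \ref{heat} gives $v$ with
\begin{equation}\label{vest}
\|v\|_{L^\infty X}+\|\nabla v\|_{L^2X}+\|v\|_{L^1Z}\ls K.
\end{equation}
In particular $v\in L^1(0,T;H^m)$ for every $T$, so Lemma \ref{trans}, applied to $e^tu$, gives $u$. The same two lemmas give continuity in time.

To estimate $u$, define $V$ and $z$ by \eqref{Vz}, and let $q:=v^\ell-V=\pa_tV$. Then
\begin{equation}\label{split}
u=V+z,\qquad u-v=z-q-v^h,
\end{equation}
and
\begin{equation}\label{damped}
\begin{aligned}
\pa_tV+V&=v^\ell,& V(0)&=0,\\
\pa_tq+q&=\Delta v^\ell+\bar F^\ell,& q(0)&=v_0^\ell,\\
\pa_tz+\bar u\cdot\nabla z+z&=v^h-\bar u\cdot\nabla V,\qquad& z(0)&=u_0.
\end{aligned}
\end{equation}
Each $f\in\{V,q,z\}$, with its right-hand side $g$, satisfies
\begin{equation}\label{relax}
\|f(t)\|_B\ls e^{-(t-t_0)}\|f(t_0)\|_B+\int_{t_0}^te^{-(t-\tau)}\|g(\tau)\|_B\,d\tau,\qquad 0\le t_0\le t.
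\end{equation}
For $V$ and $q$, this holds in any spatial norm $B$. For $z$, it holds with $B=H^m$, by \eqref{transest} applied to $e^tz$. Take $t_0=0$, and recall that $V$ and $q$ have only low frequencies. From \eqref{embZ}, \eqref{vest}, and Lemma \ref{prod}(ii), we obtain in turn
\begin{align*}
\|\nabla V\|_{L^1M^m}\ls\|V\|_{L^1Z}&\ls\|v\|_{L^1Z}\ls K,\\
\|q\|_{L^\infty H^m}+\|q\|_{L^1H^m}&\ls\|v_0\|_{L^2}+\|\Delta v\|_{L^1L^2}+\|\bar F\|_{L^1L^2}\ls K,\\
\|z\|_{L^\infty H^m}+\|z\|_{L^1H^m}&\ls\|u_0\|_{H^m}+\|v^h\|_{L^1H^m}+\|\bar u\|_{L^\infty H^m}\|\nabla V\|_{L^1M^m}\ls K.
\end{align*}
Also $\|V\|_{L^\infty H^m}=\|v^\ell-q\|_{L^\infty H^m}\ls K$. By \eqref{split},
\[
\|u\|_{L^\infty H^m}+\|u\|_{L^1Z}+\|u-v\|_{L^1H^m}\ls K.\qedhere
\]
\end{proof}

\subsection{Estimate of differences}
For $U=(\rho,u,v)$, define the functions of time
\[
D[U]:=\|\rho\|_{H^{-1}}^2+\|u\|_{H^1}^2+\|v\|_{L^2}^2,\qquad
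G[U]:=\|\rho\|_{H^s}^2+\|u\|_{H^m}^2+\|v\|_{H^{s+1}}^2.
\]

\begin{lemma}\label{diff}
For $i=1,2$, let $U_i$ solve \eqref{lin} on $[0,T]$ with $\bar U=\bar U_i$. Suppose that these four triples lie in $L^\infty(0,T;H^s\times H^m\times H^s)$ and that $G:=\sum_i(G[U_i]+G[\bar U_i])\in L^1(0,T)$. Then $D:=D[U_1-U_2]$ and $\bar D:=D[\bar U_1-\bar U_2]$ satisfy
\begin{equation}\label{diffest}
D'\ls(1+\|\bar u_1\|_{H^m})D+G\bar D.
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta f=f_1-f_2$. Then
\begin{align*}
\pa_t\delta\rho+\nabla\cdot(\delta\rho\,\bar u_1)&=-\nabla\cdot(\rho_2\,\delta\bar u),\\
\pa_t\delta u+\bar u_1\cdot\nabla\delta u+\delta u-\delta v&=-\delta\bar u\cdot\nabla u_2,\\
\pa_t\delta v-\Delta\delta v=\delta\bar F&=\mathbb P\big(\delta\bar\rho\,(\bar u_1-\bar v_1)+\bar\rho_2(\delta\bar u-\delta\bar v)-\nabla\cdot(\delta\bar v\otimes\bar v_1+\bar v_2\otimes\delta\bar v)\big).
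\end{align*}
By Lemma \ref{prod}(i), multiplication by an $H^s$ function maps $H^1$ to $L^2$ and $L^2$ to $H^{-1}$. Multiplication by an $H^{m-1}$ function preserves $H^1$, and multiplication by an $H^{s+1}$ function preserves $H^{-1}$ and $L^2$. Therefore
\begin{equation}\label{sources}
\|\rho_2\,\delta\bar u\|_{L^2}^2+\|\delta\bar u\cdot\nabla u_2\|_{H^1}^2+\|\delta\bar F\|_{H^{-1}}^2\ls G\bar D.
\end{equation}
Pair the three equations with $\delta\rho$, $\delta u$, and $\delta v$ in $H^{-1}$, $H^1$, and $L^2$, respectively. This is legitimate because $(\delta\rho,\delta u,\delta v)\in L^2(0,T;L^2\times H^2\times H^1)$. By \eqref{comm} and \eqref{sources},
\[
\tfrac12D'+\|\nabla\delta v\|_{L^2}^2\ls\|\bar u_1\|_{H^m}D+\big(D^{1/2}+(G\bar D)^{1/2}\big)\big(D^{1/2}+\|\nabla\delta v\|_{L^2}\big).
\]
Young's inequality gives \eqref{diffest}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: existence}\label{exist}
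Set $U^0=0$ and $U^{j+1}=\mt U^j$. If $2C_*\e\le1$ and $4C_*^2\e\le1$, Proposition \ref{main} and induction give
\begin{equation}\label{ball}
\|U^j\|\le2C_*\e\qquad\text{for all } j.
\end{equation}
Let $D_j=D[U^{j+1}-U^j]$. For $j\ge1$ we have $D_j(0)=0$, and Lemma \ref{diff} and \eqref{ball} give
\[
D_j'\le\lambda D_j+G_jD_{j-1},\qquad \sup_{t\ge0}\int_0^te^{-(t-\tau)}G_j(\tau)\,d\tau\ls\e^2,
\]
with $\lambda>0$ independent of $j$. By Gr\"onwall's lemma,
\[
\sup_{t\ge0}e^{-(\lambda+1)t}D_j(t)\le C\e^2\sup_{t\ge0}e^{-(\lambda+1)t}D_{j-1}(t).
\]
So for small $\e$, the iterates converge to some $U$ in $\mc([0,T];H^{-1}\times H^1\times L^2)$ for every $T$. Fatou's lemma, in $\xi$ and then in $t$, gives $\|U\|\le2C_*\e$, and hence \eqref{int}.

By \eqref{sources}, $F(U^j)\to F(U)$ in $L^2(0,T;H^{-1})$. The transport terms converge in distributions, because $u^j$ converges strongly in $H^1$ and $\rho^j$ weakly in $L^2$. Thus $U$ solves \eqref{ens2}. Uniqueness for the linear equations shows that $U=\mt U$, so $U$ belongs to the class \eqref{class} by Proposition \ref{main}.

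\subsection{Proof of Theorem \ref{thm1}: uniqueness}
We claim that every solution in the class \eqref{class} has $v\in L^2(0,T;H^{s+1})$ for all $T$. Choose an integer $n$ so large that $\kappa:=(s+1)/n<\min\{1,s+1-\frac d2\}$. Suppose that $v\in L^2(0,T;H^\sigma)$ with $0\le\sigma\le s+1-\kappa$; this holds for $\sigma=0$. Lemma \ref{prod}(i) with $(a,b,c)=(s,\sigma,1-\sigma-\kappa)$ puts $\rho(u-v)$ and $v\otimes v$ in $L^2(0,T;H^{\sigma+\kappa-1})$. So $F(U)\in L^2(0,T;H^{\sigma+\kappa-2})$. Since $v_0\in H^{\sigma+\kappa-1}$, the energy estimate for the heat equation gives $v\in L^2(0,T;H^{\sigma+\kappa})$. The claim follows after $n$ steps.

Lemma \ref{diff}, with $\bar U_i=U_i$, now applies to any two solutions with the same data. Gr\"onwall's lemma gives $D=0$. This completes the proof of Theorem \ref{thm1}.\qed

\section{Large time behavior estimates}\label{sec4}

We show that the iterates inherit the two bounds
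\begin{equation}\label{hyp}
\|F(U)(t)\|_{H^s}\le\frac{\e}{t+t^\gamma},\qquad \|u(t)\|_{M^m}\le t^{-d/2}\qquad\text{for } t>0.
\end{equation}
All the rates will be linear consequences of these. The quadratic terms decay fast enough because
\begin{equation}\label{count}
\frac d2+\Big(\frac d4+\frac12\Big)\ge\gamma\qquad\text{for } d\ge2.
\end{equation}
For $k\ge0$ and $p\in\{1,2\}$, we write $|f|_{k,p}:=\||\xi|^k\hat f\|_{L^p}$ and $\alpha=\alpha(k,p):=\frac k2+\frac d{2p}$.

\begin{lemma}\label{dec}
Suppose that $\bar U$ satisfies \eqref{hyp} and $\|\bar U\|\le2C_*\e\le1$. Let $U=\mt\bar U$, and let $V,q,z$ be as in \eqref{damped}. Then, for $t>0$ and $0\le\beta<1$,
\begin{gather}
\|v^h(t)\|_{H^{s+2\beta}}\ls\frac{\e}{t^\beta+t^\gamma},\qquad \|z(t)\|_{H^m}\ls\e(1+t)^{-\gamma},\label{fast}\\
|v^\ell(t)|_{k,p}+|V(t)|_{k,p}\ls\e(1+t)^{-\min\{\alpha,\gamma\}},\qquad |q(t)|_{k,p}\ls\e(1+t)^{-\min\{\alpha+1,\gamma\}}.\label{slow}
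\end{gather}
If $\e$ is small enough, depending only on $d,m,s$, then $U$ also satisfies \eqref{hyp}.
\end{lemma}

\begin{proof}
Duhamel's formula, started at time $t/2$, reads
\begin{equation}\label{duh}
v(t)=e^{t\Delta/2}v(t/2)+\int_0^{t/2}e^{\tau\Delta}\bar F(t-\tau)\,d\tau.
\end{equation}
By \eqref{kernel}, \eqref{vest}, and \eqref{hyp},
\[
\|v^h(t)\|_{H^{s+2\beta}}\ls\e t^{-\beta}e^{-t/4}+\frac{\e}{t+t^\gamma}\int_0^{t/2}\tau^{-\beta}e^{-\tau/2}\,d\tau\ls\frac{\e}{t^\beta+t^\gamma}.
\]
The other norms in \eqref{fast} and \eqref{slow} are at most $C\e$ for all $t$, by the proof of Proposition \ref{main}. In estimating them we may therefore assume $t\ge1$.

We have $|\widehat{\bar F}(\xi)|\ls\|\bar\rho\|_{L^2}\|\bar u-\bar v\|_{L^2}+|\xi|\|\bar v\|_{L^2}^2$ and $\|\bar v\|_{L^2}^2\le\|\bar v\|_X\|\nabla\bar v\|_X$. Hence
\begin{equation}\label{point}
|\hat v(t,\xi)|\le|\hat v_0(\xi)|+\int_0^t|\widehat{\bar F}(\tau,\xi)|\,d\tau\ls\e(1+|\xi|\sqrt t).
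\end{equation}
The first term of \eqref{duh} thus has Fourier transform bounded by $C\e e^{-t|\xi|^2/4}$. For the second, H\"older's inequality gives $|e^{\tau\Delta}f^\ell|_{k,p}\ls(1+\tau)^{d/4-\alpha}\|f\|_{L^2}$. Since $\frac d4-\alpha=-1-\frac d4+(\gamma-\alpha)$, we find
\[
|v^\ell(t)|_{k,p}\ls\e t^{-\alpha}+\e t^{-\gamma}\,t^{\max\{\gamma-\alpha,0\}}\int_0^\infty(1+\tau)^{-1-d/4}\,d\tau\ls\e t^{-\min\{\alpha,\gamma\}}.
\]
Now apply \eqref{relax} with $t_0=t/2$ to the three equations in \eqref{damped}, in order. The first transfers the bound on $v^\ell$ to $V$. The second gives the bound on $q$, because
\[
|\Delta v^\ell+\bar F^\ell|_{k,p}\ls|v^\ell|_{k+2,p}+\|\bar F\|_{L^2}\ls\e t^{-\min\{\alpha+1,\gamma\}}.
\]
The third gives the bound on $z$, because by Lemma \ref{prod}(ii), \eqref{hyp}, and \eqref{count},
\[
\|v^h-\bar u\cdot\nabla V\|_{H^m}\ls\|v^h\|_{H^m}+\|\bar u\|_{M^m}|V|_{1,2}\ls\e t^{-\gamma}.
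\]
The last two displays hold for $t\ge\frac12$, as \eqref{relax} requires. This proves \eqref{fast} and \eqref{slow}.

Finally, insert these bounds, with $\beta=\frac12$, into \eqref{split} and $v=v^\ell+v^h$. For all $t>0$ we obtain $\|u\|_{M^m}\ls\e(1+t)^{-d/2}$ and
\[
\|u-v\|_{M^{s+1}}\ls\frac{\e}{t^{1/2}+t^\gamma},\qquad
\|v\|_{M^{s+1}}\ls\frac{\e}{t^{1/2}+t^{d/2}},\qquad
\|\nabla v\|_{H^s}\ls\frac{\e}{t^{1/2}+t^{d/4+1/2}}.
\]
By Lemma \ref{prod}(ii) and \eqref{count},
\[
\|F(U)\|_{H^s}\ls\|\rho\|_{H^s}\|u-v\|_{M^{s+1}}+\|v\|_{M^{s+1}}\|\nabla v\|_{H^s}\ls\frac{\e^2}{t+t^\gamma}.
\]
Both bounds in \eqref{hyp} have gained a factor $C\e$, so they hold for small $\e$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Since $U^0=0$ satisfies \eqref{hyp}, Lemma \ref{dec} applies at every step of the iteration in Section \ref{exist}, with constants independent of $j$. We read off the estimates for $U^j$ from \eqref{split}, \eqref{fast}, and \eqref{slow}.
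\begin{itemize}
\item For the $L^2$ bounds in \eqref{decay}, take $p=2$ and $\beta=\frac12\max\{k-s,0\}$. Then $\beta<1$ and $\beta\le\gamma_k\le\gamma_{k+2}\le\gamma$.
\item For the $L^\infty$ bound in \eqref{decay}, take $(k,p)=(0,1)$ and $\beta=\frac12$.
\item If $s>\frac d2$, take $(k,p)=(2,1)$ and $\beta\in[0,1)$ with $s+2\beta>\frac d2+2$. This gives
\begin{equation}\label{hessv}
\|\nabla^2v(t)\|_{L^\infty}\ls\frac{\e}{t^\beta+t^\gamma}.
\end{equation}
\end{itemize}
For each $t$, $(u^j,v^j)(t)\to(u,v)(t)$ in $L^2$. All these bounds therefore pass to the solution by lower semicontinuity.

It remains to bound $\nabla^2u$. Differentiate the equation for $u$ twice, and put $W^i_{jk}=(\pa_j\pa_ku^i)\circ\Phi$. Along almost every trajectory of the flow,
\begin{equation}\label{ode}
\pa_tW^i_{jk}+W^i_{jk}+\sum_l\big(W^l_{jk}\,\pa_lu^i+W^i_{lk}\,\pa_ju^l+W^i_{lj}\,\pa_ku^l\big)=\pa_j\pa_kv^i,
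\end{equation}
where the derivatives of $u$ and $v$ are evaluated on the trajectory. Since $\|\nabla u\|_{L^\infty}\ls\e$ is small,
\[
\|\nabla^2u(t)\|_{L^\infty}\le e^{-t/2}\|\nabla^2u_0\|_{L^\infty}+\int_0^te^{-(t-\tau)/2}\|\nabla^2v(\tau)\|_{L^\infty}\,d\tau.
\]
Together with \eqref{hessv}, this gives \eqref{decay2}.\qed

\appendix

\section{A counterexample when $m=\frac d2+2$}\label{app}

We show that $\Delta u_0\in L^\infty$ does not imply $\Delta u(t)\in L^\infty$, as claimed in Remark \ref{rmk}(ii). Take $d=2$, $m=3$, $s=2$, $v_0=0$, a small Gaussian $\rho_0$, and
\[
u_0(x)=\mu\,\chi(x)\big(x_2+x_1x_2\,\psi(x)\big)e_1,\qquad \psi(x)=\log\log\frac1{|x|}.
\]
Here $\mu>0$ is small, and $\chi\in\mc_c^\infty(\{|x|<\frac14\})$ equals $1$ near the origin. For $n\ge1$ we have $|\nabla^n\psi|\ls|x|^{-n}/|\log|x||$ on the support of $\chi$. Hence $u_0\in H^3(\R^2)$, and near the origin
\[
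\nabla^2u_0=\mu\psi\,\Theta+O(1),
\]
where $\Theta^1_{12}=\Theta^1_{21}=1$ and the other entries of $\Theta$ vanish. In particular, $\Delta u_0\in L^\infty$.

Let $R(t,y)$ be the fundamental matrix of the homogeneous part of \eqref{ode} along the trajectory starting at $y$. It is continuous in $(t,y)$ and $\mc^1$ in $t$, because $\nabla u$ is continuous. By \eqref{hessv}, the source term contributes a bounded amount to $W$. So for fixed $t$ and almost every $y$ near $0$,
\[
\Delta u^1(t,\Phi(t,y))=\mu\,\psi(y)\,\varphi(t,y)+O(1),\qquad \varphi:=\sum_j(R\Theta)^1_{jj}.
\]
Now $\varphi(0,0)=0$, and \eqref{ode} gives
\[
\pa_t\varphi(0,0)=-2(\pa_2u_0^1+\pa_1u_0^2)(0)=-2\mu.
\]
Thus $\varphi(t,0)\ne0$ for all small $t>0$. Since $\psi(y)\to\infty$ as $y\to0$, we conclude that $\Delta u(t)\notin L^\infty$ for these $t$.

\end{document}
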